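\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Spin oscillations of the highly polarized unitary Fermi gas beyond the scaling ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the collisionless Landau equation for the {\it out of phase} compressional modes of a trapped normal Fermi gas at unitarity, expanding around full polarization $P=1$ with no ansatz on the motion. The frequency shift proportional to $(1-P)^{1/6}$, predicted by the scaling and moment methods, cancels. The leading shift is proportional to $(1-P)^{1/3}\ln(1-P)$, and we give its coefficient in terms of the energy and effective mass of one polaron. We also obtain the $(1-P)^{1/3}$ term. It contains one constant of the equation of state, and a retardation effect due to the refocusing of majority atoms by the trap. Eliminating the constant yields a relation between the radial and axial frequencies with no free parameter.
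\end{abstract}

\maketitle

A trapped two-component Fermi gas with infinite scattering length loses its superfluid core when the polarization $P=(N_\up-N_\dn)/(N_\up+N_\dn)$ exceeds about $0.77$ \cite{Lobo,role}. What remains is a strongly interacting Fermi liquid with a tunable small parameter, the concentration of minority atoms. Its dynamics can therefore be studied by a systematic expansion.

The starting point is the polaron, a single $\dn$ atom dressed by the $\up$ Fermi sea. It has effective mass $m^*$ and energy $-bE_F$, where $E_F$ is the majority Fermi energy and $b=3A/5$ in the notation of \cite{Lobo}. Diagrammatic Monte Carlo gives $b\simeq0.615$ and $m^*/m\simeq1.197$ \cite{Vlietinck}. In the potential $V=\sum_i m\omega_i^2x_i^2/2$ a polaron oscillates at the frequencies \cite{Lobo}
\begin{equation}
\Omega_i=\eta\,\omega_i,\qquad \eta=\sqrt{(1+b)\,m/m^*}\simeq1.16 ,
\label{eta}
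\end{equation}
so that a very dilute minority cloud breathes at $2\Omega_i$.

The axial breathing mode was observed in \cite{ENS}, where $m^*$ was deduced by extrapolating its frequency to $P=1$. The form of this extrapolation was addressed by Recati and Stringari \cite{RS} with a scaling ansatz for both clouds. They found a correction proportional to $(1-P)^{1/6}$, nearly the same for the axial and radial modes. Hofmann, Chevy, Goulko and Lobo \cite{Hofmann} included temperature and collisions by the method of moments, and recovered the same law at low temperature. Both calculations restrict the motion to quadratic trial functions, which cannot describe a deformation of the majority localized on the minority cloud. For Bose--Fermi mixtures, departures from the scaling method have been seen numerically \cite{Maruyama}, and a locally adiabatic Fermi sea has been used as a model \cite{Huang}.

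Here we remove this restriction and determine the frequencies through order $(1-P)^{1/3}$. The result is Eq.~(\ref{main}). The expansion parameter is the ratio $\kappa=k_\dn/k_\up$ of the Fermi momenta at the center of the trap, and no expansion is made in the interaction strength. We set $\hbar=1$, and remainders written $O(\kappa^n)$ are understood up to powers of $\ln\kappa$.

Let us first specify the regime. As in \cite{RS}, the gas is taken to be a normal Fermi liquid, with large atom numbers and small oscillation amplitude. The collision rate then vanishes as $T^2$ \cite{Bruun}, and we take $T\to0$, ignoring $p$-wave pairing at exponentially small temperatures. We treat three modes, labeled by the number $d$ of directions in which the cloud breathes:
\begin{itemize}
\item $d=1$: the axial mode of an elongated trap;
\item $d=2$: the radial mode of an elongated trap;
\item $d=3$: the monopole mode of a spherical trap.
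\end{itemize}
We call $\omega_0$ the trap frequency in these directions and put $\Omega=\eta\omega_0$. In the elongated trap the adiabatic limit $\omega_z/\omega_\perp\to0$ is taken first. Thus the radial phase is averaged for $d=1$, and the axial motion is frozen for $d=2$.

To the order required, the energy functional of the quasi-particle distributions $f_\sigma({\bf r},{\bf p})$ is
\begin{align}
E={}&\int d\Gamma\left[\Big(\frac{p^2}{2m}+V\Big)f_\up+\big(\varepsilon(p)+V\big)f_\dn\right]\nonumber\\
&+\frac12\int d{\bf r}\,G\,n_\dn^2 ,
\label{func}
\end{align}
where $d\Gamma=d{\bf r}\,d{\bf p}/(2\pi)^3$ and
\begin{equation}
\varepsilon(p)=-bE_F+\frac{p^2}{2m^*}\left[1+\frac{p^2}{k_\up^2}\Big(c+\beta\ln\frac{p}{k_\up}\Big)\right].
\label{disp}
\end{equation}
In these two equations $k_\up$, $E_F$ and $G$ refer to the local majority density. We introduce the densities of states $\nu_\up=mk_\up/2\pi^2$ and $\nu_\dn=m^*k_\dn/2\pi^2$, the velocity $v=k_\up/m$, and the couplings
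\begin{equation}
U=-b\frac{\partial E_F}{\partial n_\up}=-\frac{b}{\nu_\up},\qquad g=U^2\nu_\up .
\end{equation}
Appendix A shows that the terms omitted from Eq.~(\ref{func}), including the backflow required by Galilean invariance, affect the minority motion at relative order $\kappa^3$. It also gives
\begin{equation}
G=g,\qquad \beta=\frac{2b^2}{15}.
\label{Gbeta}
\end{equation}
The first relation is due to Mora and Chevy \cite{MC} (see also \cite{YZP,statistics}). We leave $G$ free for the moment, since $G=0$ is the choice of \cite{RS,Hofmann}. The second relation extends to strong coupling a logarithm contained in second order perturbation theory \cite{Kanno,TC}.

The number $c$ is an equilibrium property. Filling the two Fermi spheres in Eq.~(\ref{func}), with $x=n_\dn/n_\up$, gives for the uniform gas
\begin{align}
\frac{E}{\frac35N_\up E_F}={}&1-\frac53bx+\frac{m}{m^*}x^{5/3}+\frac59b^2x^2\nonumber\\
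&+\frac{5m}{7m^*}x^{7/3}\Big(c-\frac\beta7+\frac\beta3\ln x\Big)+O(x^{8/3}).
\label{eos}
\end{align}

Consider now equilibrium in the trap. The majority obeys $\mu_\up=E_F+V+Un_\dn$ to first order in $n_\dn$. Since $bU=-g$, the potential acting on a polaron is
\begin{equation}
V-bE_F+Gn_\dn=-b\mu_\up+(1+b)V+(G-g)n_\dn .
\label{static}
\end{equation}
At leading order the minority radii are $R_i=k_\dn/m^*\Omega_i$, and those of the majority are $k_\up/m\omega_i$. From here on $k_\sigma$, $\nu_\sigma$ and $v$ denote central values. The ratio of the radii is of order $\kappa$, and counting the atoms gives
\begin{equation}
\kappa^2=\zeta\left(\frac{1-P}{1+P}\right)^{1/3},\quad
\zeta=\sqrt{(1+b)\frac{m^*}{m}}\simeq1.39 .
\label{kappa}
\end{equation}
Put $X_i=x_i/R_i$, $Y_i=p_i/k_\dn$ and $E_\dn=k_\dn^2/2m^*$. For $G=g$ the equilibrium Hamiltonian of the minority is, up to a constant,
\begin{align}
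H_\dn&=E_\dn\left[X^2+Y^2+\kappa^2h(Y)+O(\kappa^3)\right],\nonumber\\
h(Y)&=Y^4\left[c+\beta\ln(\kappa Y)\right].
\label{Hdn}
\end{align}
The variation of $k_\up$ across the minority cloud in the quartic term, and the corrections to Eq.~(\ref{kappa}), enter only at order $\kappa^4$.

For the dynamics we write $\delta f_\sigma=\delta(H_\sigma-\mu_\sigma)u_\sigma e^{-i\omega t}$, where $u_\sigma$ is an arbitrary function on the Fermi surface in phase space. The linearized Landau equation reads
\begin{equation}
\omega u_\sigma=-i\{u_\sigma+\phi_\sigma,H_\sigma\},
\label{landau}
\end{equation}
with the mean fields
\begin{equation}
\phi_\up=U\delta n,\qquad \phi_\dn=U\delta n_\up+G\,\delta n .
\end{equation}
Here $\delta n\equiv\delta n_\dn$, and terms smaller by a factor $x\sim\kappa^3$ have been dropped.

The majority equation can be integrated along the classical orbits, as is done for nuclei \cite{Brink}. These orbits are harmonic up to $O(\kappa^3)$. Since $\delta n$ is even, its value along an orbit is a series $\sum_j\delta n_je^{2ij\omega_0\tau}$ in the orbit time $\tau$. Equation (\ref{landau}) then gives
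\begin{equation}
u_\up=-U\delta n+U\sum_j\frac{\omega}{\omega-2j\omega_0}\,\delta n_je^{2ij\omega_0\tau}.
\label{uup}
\end{equation}
The first term is the local response $\delta n_\up=-\nu_\up U\delta n$. The second is the retarded response. It has no pole at $\omega=2\Omega$, because $\eta$ is not an integer.

We can now write $\phi_\dn={\cal K}u_\dn$. The operator ${\cal K}$ is Hermitian in the scalar product with weight $\delta(H_\dn-\mu_\dn)d\Gamma$, and
\begin{align}
\langle u|{\cal K}|u\rangle&=\int d{\bf r}\,(G-g)|\delta n|^2
+U^2\sum_j\frac{\omega^2C_j}{\omega^2-4j^2\omega_0^2},\label{K}\\
C_j&=\int d\Gamma\,\delta(H_\up-\mu_\up)|\delta n_j|^2 ,\nonumber
\end{align}
where time reversal, $C_j=C_{-j}$, has been used.

A local coupling of strength $g$ shifts the frequency by a relative amount of order
\begin{equation}
g\nu_\dn=b^2\frac{m^*}{m}\kappa\propto(1-P)^{1/6}.
\label{gnu}
\end{equation}
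However, both the static term in Eq.~(\ref{static}) and the dynamic term in Eq.~(\ref{K}) are proportional to $G-g$, which vanishes. It remains to evaluate the retarded sum, which turns out to be of higher order.

Because $d\Gamma$ is invariant under the motion, we have
\begin{align}
C_j={}&\int d\Gamma\,\delta(H_\up-\mu_\up)\,\delta n^*({\bf r})\nonumber\\
&\times\frac{\omega_0}{\pi}\int_{-\pi/2\omega_0}^{\pi/2\omega_0}\!d\tau\,\delta n({\bf r}(\tau))\cos2j\omega_0\tau .
\label{Cj}
\end{align}
Take first $d=2$ or $3$. A majority atom crosses the minority cloud in a time of order $\kappa/\omega_0$, moving on a straight line with velocity $v\hat{\bf n}$. Averaging $2\pi\delta(v\,{\bf q}\cdot\hat{\bf n})$ over $\hat{\bf n}$ gives $\pi/qv$, so that
\begin{equation}
C_0=\frac{\nu_\up\omega_0}{v}\int\frac{d{\bf q}}{(2\pi)^3}\frac{|\delta n_{\bf q}|^2}{q}\,[1+O(\kappa)].
\end{equation}
For $d=3$, Eq.~(\ref{Cj}) implies $|C_j-C_0|\lesssim C_0\min(1,j^2\kappa^2)$. For $d=2$ the crossing time is of order $\min(1,\kappa/\hat n_\perp)/\omega_0$, and the angular average gives the weaker bound $C_0\min(1,|j|\kappa)$. The weights in Eq.~(\ref{K}) decrease as $j^{-2}$. Hence in both cases $C_j$ can be replaced by $C_0$, with relative error $O(\kappa)$. Using $\sum_ja^2/(a^2-j^2)=\pi a\cot\pi a$, we find
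\begin{equation}
\langle u|{\cal K}|u\rangle=g\,\frac{\pi\omega}{2v}\cot\Big(\frac{\pi\omega}{2\omega_0}\Big)\int\frac{d{\bf q}}{(2\pi)^3}\frac{|\delta n_{\bf q}|^2}{q}.
\label{echo}
\end{equation}
For ${\rm Im}\,\omega\gg\omega_0$ the cotangent tends to $-i$, and one recovers the Landau damping of a uniform Fermi sea. In the trap the excited atoms come back every half period, and the damping turns into a real shift of order $\kappa^2$.

For $d=1$ the function $\delta n({\bf r}(\tau))$ in Eq.~(\ref{Cj}) is also averaged over the radial phase. An atom must now be close to the center both radially and axially. This happens for a fraction of the time at most of order $\min(1,\kappa/|\hat n_z|)\min(1,\kappa/\hat n_\perp)$, whose angular average is $O(\kappa^2)$. Thus, uniformly in $j$, $C_j$ is smaller than before by one power of $\kappa$. Retardation shifts the axial mode only at order $\kappa^3$.

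We are left with the minority equation, perturbed at order $\kappa^2$ by $h$ and ${\cal K}$. Define
\begin{equation}
w=\sum_{i=1}^d(X_i-iY_i)^2,\qquad I=\sum_{i=1}^d(X_i^2+Y_i^2),
\end{equation}
where the sums run over the breathing directions. At $\kappa=0$ the function $w$ solves Eq.~(\ref{landau}) with $\omega=2\Omega$. It is the resonant part of $\sum_{i\le d}X_i^2$, so it is both what a compression excites and what a measurement of the width detects.

This solution is infinitely degenerate, since $w$ can be multiplied by any function of the constants of motion. In the degenerate subspace, first order perturbation theory gives the Hermitian frequency operator
\begin{equation}
2\Omega\left(1+\kappa^2\frac{\partial\bar h}{\partial I}+{\cal K}\right).
\label{op}
\end{equation}
Here ${\cal K}$ is projected on the subspace and evaluated at $\omega=2\Omega$. The middle term is the usual anharmonic frequency shift of an orbit: $\bar h$ is the average of $h$ over the harmonic motion, and the derivative is taken at fixed angular momentum and fixed variables of the other directions. The observed line is the spectral distribution of the operator (\ref{op}) in the state $w$. Its center is therefore $2\Omega(1+\delta_d)$, with
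\begin{equation}
\delta_d=\frac{\langle w|\,\kappa^2\partial_I\bar h+{\cal K}\,|w\rangle}{\langle w|w\rangle}.
\label{centre}
\end{equation}

The two averages are evaluated in Appendix B. We obtain
\begin{align}
\delta_d=\kappa^2\bigg\{&\frac{12+d}{20}\Big[c+\frac{2b^2}{15}(\ln\kappa+\ell_d)\Big]\nonumber\\
&+e_d\,b^2\cot\pi\eta\bigg\}+O(\kappa^3),
\label{main}
\end{align}
where $\kappa$ is given by Eq.~(\ref{kappa}) and
\begin{align}
\ell_d&=\frac{77}{120}-\ln2+\frac{d+2}{2(d+12)},\nonumber\\
e_1&=0,\qquad e_2=\frac{3\pi^2}{160},\qquad e_3=\frac{\pi}{15}.
\label{consts}
\end{align}
This result has three consequences.

First, there is no term in $(1-P)^{1/6}$. As $P\to1$ the frequency tends to the polaron value from below, according to
\begin{equation}
\delta_d\sim\frac{12+d}{900}\,b^2\zeta\left(\frac{1-P}{2}\right)^{1/3}\ln(1-P),
\label{law}
\end{equation}
which involves only $b$ and $m^*$. Since $\beta\simeq0.05$ is small, the other terms of Eq.~(\ref{main}) must be kept in any application.

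Second, the radial and axial modes are shifted differently. The constant $c$ drops out of the combination
\begin{align}
\delta_2-\frac{14}{13}\delta_1&=b^2\kappa^2\left(\frac{3\pi^2}{160}\cot\pi\eta+\frac1{390}\right)+O(\kappa^3)\nonumber\\
&\simeq0.18\left(\frac{1-P}{1+P}\right)^{1/3}.
\label{split}
\end{align}
The right-hand side is $3\%$ at $P=0.99$ and is almost entirely due to retardation.

Third, the axial mode dephases even without collisions. For $d=1$ one has $\partial_I\overline{Y^4}=3I/4+(1-I)/2=(2+I)/4$ on the Fermi surface. The phase-space measure is proportional to $(1-I)dI$ and $|w|^2=I^2$, so the weight of $I\in[0,1]$ is $12I^2(1-I)$. This gives $(2+I)/4$ the mean $13/20$ and the standard deviation $1/20$. To leading logarithmic accuracy, the rms width of the axial line is thus $1/13$ of the magnitude of its shift.

It is instructive to see where the earlier law comes from. For arbitrary $G$, the axial shift at first order in $\kappa$ is (Appendix B)
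\begin{equation}
\delta_1=\frac{64\,\nu_\dn}{945\pi}\left[\,9\,G_{\rm dyn}-13\,(G-g)\right],
\label{first}
\end{equation}
where $G_{\rm dyn}$ is the coefficient of the local term in ${\cal K}$. The kinetic equation gives $G_{\rm dyn}=G-g$. In the scaling ansatz the majority can only dilate as a whole, with an amplitude suppressed by $N_\dn/N_\up$. It is then frozen as $P\to1$, and $G_{\rm dyn}=G$. In units of $g$, the square bracket takes the following values:
\begin{center}
\begin{tabular}{lcc}
\hline
 & $\quad G=0\quad$ & $\quad G=g\quad$\\
\hline
scaling ansatz & 13 & 9\\
kinetic equation & 4 & 0\\
\hline
\end{tabular}
\end{center}
The cancellation needs both the $n_\dn^2$ term and the local response of the majority. This is consistent with the remark in \cite{RS} that adding the former does not alter the picture obtained from the ansatz.

We do not claim to account for the data of \cite{ENS}. They were taken in a regime where collisions are important \cite{RS,Hofmann}. Moreover $\kappa$ decreases slowly, from $0.72$ at $P=0.9$ to $0.49$ at $P=0.99$, so the $O(\kappa^3)$ remainder may be sizable at the polarizations explored there. Nor have we computed $c$ at unitarity. It can be extracted from a static calculation through Eq.~(\ref{eos}), and Eqs.~(\ref{law}) and (\ref{split}) do not depend on it.

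The argument also applies away from resonance, as long as the polaron is the ground state of the impurity and $\eta$ is not an integer. One then identifies $-b$ with the derivative of the polaron energy with respect to $E_F$ at the center of the trap. The spatial variation of $b$ and $m^*$ adds to $h$ polynomial terms in $X^4$ and $X^2Y^2$. These change the coefficient of $\kappa^2$, but not the cancellation at order $\kappa$ or the law (\ref{law}).

\appendix

\section{Low-momentum expansion and the polaron dispersion}

We make the standard assumption that the polaron is a quasi-particle with finite mass and residue. The only gapless excitations are then slow polarons and particle-hole pairs of the majority. All other states can be eliminated in favor of local vertices, which have a regular expansion in the small momenta. This includes intermediate states in which the impurity has recoiled with a momentum of order $k_\up$.

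The leading vertex between the two species is $Un_\dn\delta n_\up$. Its value is fixed at any coupling by the change of the polaron energy when the majority Fermi sphere is enlarged, as in \cite{Bruun}.

We count polaron momenta as $\kappa$, frequencies as $\kappa^2$ and $n_\dn$ as $\kappa^3$. The kinetic energy density is then of order $\kappa^5$. The majority is an ideal gas, and integrating it out produces fermion loops with $l$ polaron densities attached. The analytic part of a loop renormalizes the local vertices.

The non-analytic part comes from the window of loop frequencies, of width $\omega$, in which the poles in the fermion energy lie on both sides of the real axis. Integrating over that energy leaves $l-1$ denominators of order $qv$. This part is therefore of order $\omega/(qv)^{l-1}\sim\kappa^{3-l}$. A denominator can be smaller by a factor $\kappa$, but only for a fraction $\kappa$ of the directions, which leaves the power unchanged. Relative to the kinetic energy the loop is of order $\kappa^{3l}\kappa^{3-l}/\kappa^5=\kappa^{2l-2}$.

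The terms of the effective theory are thus ordered as follows.
\begin{itemize}
\item Order $\kappa$: a contact interaction between polarons, which vanishes by antisymmetry.
\item Order $\kappa^2$: a local $p^4$ term, and the leading non-analytic part of the loop with $l=2$.
\item Order $\kappa^3$: the $p$-wave interaction, the next terms of the loop with $l=2$, and that loop with one power of momentum in a vertex (backflow).
\item Order $\kappa^4$ or higher: all other terms, including the loops with $l\ge3$.
\end{itemize}
Through order $\kappa^2$ it is therefore sufficient, even at unitarity, to treat to first order the interaction $U^2\chi$, where
\begin{equation}
\chi(q,\omega)=-\nu_\up\left[1+\frac{i\pi\omega}{2qv}+O(\kappa^2)\right]
\end{equation}
is the Lindhard function.

The direct term is the mean field $U\delta n_\up$. It involves wavelengths of the size of the cloud, and it is evaluated in the trap in the main text. The exchange term involves $q\sim k_\dn$ and is local on that scale. On shell its real part is the principal value
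\begin{equation}
\Sigma=U^2\!\!\int\!\frac{d{\bf q}}{(2\pi)^3}\!\int_0^{qv}\!\!d\epsilon\,\frac{\nu_\up\epsilon}{2qv}
\left[\frac{f}{\epsilon-\Delta}-\frac{1-f}{\epsilon+\Delta}\right].
\label{sigma}
\end{equation}
Here $f=f_\dn({\bf p}+{\bf q})$, $\Delta=q(q+2pt)/2m^*$ and $t=\hat{\bf p}\cdot\hat{\bf q}$. The factor $\nu_\up\epsilon/2qv$ is the spectral density $-{\rm Im}\chi/\pi$. The integral is cut off at $q=\Lambda$, with $p\ll\Lambda\ll k_\up$.

The part of Eq.~(\ref{sigma}) proportional to $f$ is
\begin{equation}
g\int\frac{d{\bf q}}{(2\pi)^3}f\left[1-\frac{\Delta}{2qv}\ln\left|\frac{qv+\Delta}{qv-\Delta}\right|\right].
\end{equation}
Since $\Delta/qv=O(\kappa)$, this equals $gn_\dn[1+O(\kappa^2)]$. We recover $G=g$, and we see that there is no correction of relative order $\kappa$. The $x^{7/3}$ term of the energy therefore comes entirely from the single-polaron dispersion.

Interaction terms of order $x^{7/3}$ were obtained in \cite{GC} by allowing only one particle-hole pair. Such a truncation puts an artificial gap below the continuum \cite{TC}. With a gap added to its denominators, Eq.~(\ref{sigma}) would also give an interaction proportional to $q$ in place of the constant $g$.

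In the part independent of $f$, the energy integral is
\begin{equation}
\int_0^{qv}\frac{\epsilon\,d\epsilon}{\epsilon+\Delta}=qv-\Delta\ln(qv+\Delta)+\Delta\ln|\Delta| .
\end{equation}
Only the last term is non-analytic in ${\bf p}$. Using $g/v=2\pi^2b^2/k_\up^2$ and dropping a constant, its contribution to $\Sigma$ is
\begin{equation}
-\frac{b^2}{4m^*k_\up^2}\int_0^\Lambda\! q^2dq\int_{-1}^1\frac{dt}2\,(q+2pt)\ln\left|1+\frac{2pt}{q}\right| .
\end{equation}
The angular integral is homogeneous of degree one in $p$ and $q$. For $q\gg p$ it equals
\begin{equation}
\frac{2p^2}{3q}+\frac{4p^4}{15q^3}+O(p^6/q^5).
\end{equation}
The first term is absorbed in the physical mass $m^*$. The second gives
\begin{equation}
-\frac{b^2p^4}{15m^*k_\up^2}\ln\frac{\Lambda}{p}.
\end{equation}
By homogeneity, the rest is a constant times $p^4$ up to $O(p^6)$. Together with the local $p^4$ term, which removes the dependence on $\Lambda$, it defines $c$. This establishes Eqs.~(\ref{disp}) and (\ref{Gbeta}).

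The coefficient can be checked at small scattering length $a$, where $b=-2k_\up a/\pi$ and $m^*\simeq m$. Summing Eq.~(\ref{disp}) over the minority Fermi sphere gives the term
\begin{equation}
-\frac{2a^2}{105\pi^4m}\,k_\dn^7\ln\frac{k_\up}{k_\dn}
\end{equation}
in the energy density. In Kanno's second order energy \cite{Kanno}, the only term singular at $k_\dn\to0$ is $-(2a^2/105\pi^4m)k_\dn^7\ln[(k_\up+k_\dn)/k_\dn]$, in agreement.

\section{Averages over the Fermi surface of the minority cloud}

Let $H_0=X^2+Y^2$, and let ${\bf X}_d$, ${\bf Y}_d$ be the projections on the breathing directions. Then
\begin{equation}
|w|^2=(X_d^2-Y_d^2)^2+4({\bf X}_d\cdot{\bf Y}_d)^2=I^2-L^2,
\end{equation}
where $L=2|{\bf X}_d\times{\bf Y}_d|$. In action-angle variables the measure is uniform in $I$ on $I\ge L$, and $|w|^2$ vanishes at $I=L$. An integration by parts in $I$ gives
\begin{align}
\int\delta({\cal E}-H_0)|w|^2\partial_I\bar h={}&\frac{d}{d{\cal E}}\int\delta({\cal E}-H_0)|w|^2h\nonumber\\
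&-\int\delta({\cal E}-H_0)\,2Ih .
\label{parts}
\end{align}
The integrals are over ${\bf X}$ and ${\bf Y}$, and the Fermi surface is ${\cal E}=1$. The bar has been dropped on the right because the weights are constants of motion.

Take $h=Y^{2s}$ and call $D(s)$ the average of $\partial_I\bar h$ in the state $w$. Expression (\ref{parts}) scales as ${\cal E}^{s+3}$, and the norm of $w$ as ${\cal E}^4$. Integrating each against $e^{-{\cal E}}$ we get
\begin{equation}
D(s)=\frac{24}{\Gamma(s+4)}\,\frac{\langle(|w|^2-2I)Y^{2s}\rangle_0}{\langle|w|^2\rangle_0},
\end{equation}
where $\langle\cdots\rangle_0$ is the Gaussian average with weight $e^{-H_0}$. One has $\langle|w|^2\rangle_0=2d$. The average over ${\bf X}$ turns $|w|^2-2I$ into $Y_d^4-dY_d^2+d(d-2)/4$. The average over the direction of ${\bf Y}$ replaces $Y_d^2$ by $dY^2/3$ and $Y_d^4$ by $d(d+2)Y^4/15$. Finally $\langle Y^{2s}\rangle_0=\Gamma(s+3/2)/\Gamma(3/2)$, and so
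\begin{equation}
D(s)=\frac{4s\,[(d+2)s+8-d]}{5}\,\frac{\Gamma(s+3/2)}{\Gamma(3/2)\,\Gamma(s+4)} .
\end{equation}
As a check, $D(1)=1/2$, which is the exact first order effect of a change of mass. At $s=2$,
\begin{equation}
D(2)=\frac{12+d}{20},\qquad \frac{D'(2)}{2D(2)}=\ell_d ,
\end{equation}
where we used $\psi(7/2)-\psi(6)=47/60-2\ln2$ for the digamma function. Since $Y^4\ln Y=\frac12\partial_sY^{2s}|_{s=2}$, this gives the first line of Eq.~(\ref{main}).

For the retarded term, put ${\cal V}=R_xR_yR_z$. The mean of $|w|^2$ on the Fermi surface is $d/6$, so that
\begin{equation}
\langle w|w\rangle=\frac{\pi^2d}{24}\,\nu_\dn{\cal V}.
\label{norm}
\end{equation}
The density carried by $w$ is
\begin{align}
\delta n&=\nu_\dn\sqrt{1-X^2}\left[X_d^2-\frac d3(1-X^2)\right]\nonumber\\
&=-\frac{\nu_\dn}{3}\sum_{i=1}^d\frac{\partial}{\partial X_i}\left[X_i(1-X^2)^{3/2}\right].
\label{dn}
\end{align}
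The Fourier transform of $(1-X^2)^{3/2}$ on the unit ball is $6\pi^2J_3(Q)/Q^3$. With $Q_i=q_iR_i$ it follows that
\begin{equation}
\delta n_{\bf q}=-2\pi^2\nu_\dn{\cal V}\,\frac{Q_d^2}{Q^2}\,\frac{J_4(Q)}{Q^2}.
\end{equation}
For $d=2$ and $3$ we have $q=Q_d/R$, where $R=k_\dn/m^*\Omega$. Since $\int_0^\infty J_4^2(Q)Q^{-3}dQ=1/240$,
\begin{equation}
\int\frac{d{\bf q}}{(2\pi)^3}\frac{|\delta n_{\bf q}|^2}{q}=\frac{\pi^2}{120}\,\nu_\dn^2{\cal V}R\,\sigma_d .
\end{equation}
Here $\sigma_d$ is the angular average of $(Q_d/Q)^3$, namely $\sigma_2=3\pi/16$ and $\sigma_3=1$. We insert this in Eq.~(\ref{echo}) at $\omega=2\Omega$ and divide by Eq.~(\ref{norm}). From Eq.~(\ref{gnu}), $g\nu_\dn\Omega R/v=b^2\kappa^2$, and hence
\begin{equation}
\frac{\langle w|{\cal K}|w\rangle}{\langle w|w\rangle}=\frac{\pi\sigma_d}{5d}\,b^2\kappa^2\cot\pi\eta .
\end{equation}
This gives $e_2$ and $e_3$ in Eq.~(\ref{consts}).

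We finally derive Eq.~(\ref{first}), for $d=1$. Equation (\ref{dn}) gives $\int d{\bf r}\,\delta n^2=8\pi\nu_\dn^2{\cal V}/315$. A local term in ${\cal K}$ thus contributes $64G_{\rm dyn}\nu_\dn/105\pi$ to $\delta_1$.

The last term of Eq.~(\ref{static}) adds $\frac23(G-g)\nu_\dn\,y^3$ to $H_\dn/E_\dn$, where $y=\sqrt{1-X^2}$. We use Eq.~(\ref{parts}) with $h=y^3$ and integrate over ${\bf Y}$. The average of $\partial_I\bar h$ is
\begin{equation}
\frac{24}{\pi^2}\int_{X<1}\!d{\bf X}\left(\frac{X_z^4}{2y}-X_z^2y-\frac{y^3}{6}\right)y^3=-\frac{1248}{945\pi}.
\end{equation}
The static contribution to $\delta_1$ is therefore $-832(G-g)\nu_\dn/945\pi$. The sum of the two contributions is Eq.~(\ref{first}).

\begin{thebibliography}{99}
\bibitem{Lobo} C. Lobo, A. Recati, S. Giorgini, and S. Stringari, Phys. Rev. Lett. {\bf 97}, 200403 (2006).
\bibitem{role} A. Recati, C. Lobo, and S. Stringari, Phys. Rev. A {\bf 78}, 023633 (2008).
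\bibitem{Vlietinck} J. Vlietinck, J. Ryckebusch, and K. Van Houcke, Phys. Rev. B {\bf 87}, 115133 (2013).
\bibitem{ENS} S. Nascimb\`ene {\it et al.}, Phys. Rev. Lett. {\bf 103}, 170402 (2009).
\bibitem{RS} A. Recati and S. Stringari, Phys. Rev. A {\bf 82}, 013635 (2010).
\bibitem{Hofmann} J. Hofmann, F. Chevy, O. Goulko, and C. Lobo, {\it Collective modes of an imbalanced unitary Fermi gas}, arXiv:1712.02181.
\bibitem{Maruyama} T. Maruyama and H. Yabu, arXiv:1009.0975.
\bibitem{Huang} B. Huang, I. Fritsche, R. S. Lous, C. Baroni, J. T. M. Walraven, E. Kirilov, and R. Grimm, arXiv:1812.06445.
\bibitem{Bruun} G. M. Bruun, A. Recati, C. J. Pethick, H. Smith, and S. Stringari, Phys. Rev. Lett. {\bf 100}, 240406 (2008).
\bibitem{MC} C. Mora and F. Chevy, Phys. Rev. Lett. {\bf 104}, 230402 (2010).
\bibitem{YZP} Z. Yu, S. Z\"ollner, and C. J. Pethick, Phys. Rev. Lett. {\bf 105}, 188901 (2010).
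\bibitem{statistics} {\it Role of impurity statistics and medium constraints in polaron-polaron interactions}, arXiv:2512.01413.
\bibitem{Kanno} S. Kanno, Prog. Theor. Phys. {\bf 44}, 813 (1970).
\bibitem{TC} C. Trefzger and Y. Castin, Europhys. Lett. {\bf 104}, 50005 (2013); arXiv:1405.6155.
\bibitem{Brink} D. M. Brink, A. Dellafiore, and M. Di Toro, Nucl. Phys. A {\bf 456}, 205 (1986).
\bibitem{GC} S. Giraud and R. Combescot, arXiv:1109.5585.
\end{thebibliography}

\end{document}
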